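\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ome}{\Omega}
\newcommand{\boC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetry without reflections in convex plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a positive solution of a semilinear Dirichlet problem in a convex plane domain is invariant under the rotations that preserve the domain. When the domain has no axis of symmetry, moving planes give no answer.

We prove that a solution with a single critical point inherits every isometry of the domain, for any continuous nonlinearity. Consequently, in smooth convex domains, all stable solutions and all steady Euler flows with one stagnation point have the symmetries of the domain. When the boundary has positive curvature, we also show that symmetry never breaks along the global branch of a Gelfand type problem, whatever the Morse index.
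\end{abstract}

\section{Introduction}

An isometry of a domain permutes the solutions of an autonomous Dirichlet problem, but it need not fix each of them. Consider, in a bounded domain $\Ome$, the problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\Delta u+f(u)=0&\text{in }\Ome,\\
u>0&\text{in }\Ome,\\
u=0&\text{on }\partial\Ome.
\end{array}
\right.
\end{equation}
Symmetry can break in annuli \cite{Co} and in dumbbells \cite{Da}. If $\Ome$ is convex and $f$ is Lipschitz, the moving plane method of Gidas, Ni and Nirenberg \cite{GNN}, in the form given by Berestycki and Nirenberg \cite{BN}, shows that $u$ is invariant under every reflection preserving $\Ome$. Kawohl and Sweers \cite{KS} studied the general question of which symmetries are inherited, and treated some non convex domains.

For a convex plane domain with an axis of symmetry, the symmetry group is generated by reflections, so the answer is complete. The remaining case is that of a cyclic group of rotations. A generic parallelogram and a generic centrally symmetric oval are examples.

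\medskip

\textbf{Inheritance problem.} Let $\Ome\subset\R^2$ be convex and invariant under a rotation. Are the solutions of \eqref{eq:main} invariant under this rotation?

\medskip

The positive answers that we know come from uniqueness. They cover minimal and maximal solutions, and also the Lane--Emden equation, for which uniqueness in convex plane domains was obtained recently by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. For a general $f$, even stable solutions are not unique, and to our knowledge the problem was open for them.

Here we work under the following assumptions.
\begin{itemize}
\item[(H1)] $\Ome\subset\R^2$ is bounded and convex, and $\partial\Ome$ is $C^2$ outside a finite, possibly empty, set $\mathcal V$ of corners with angles less than $\pi$.
\item[(H2)] $f$ is continuous and $u\in C^1(\overline\Ome)\cap C^2(\overline\Ome\setminus\mathcal V)$.
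\item[(H3)] $u$ has exactly one critical point in $\Ome$.
\end{itemize}
The first two are in force throughout. The regularity of $u$ in (H2) is automatic when $f$ is locally H\"older and the boundary arcs are $C^{2,\alpha}$.

Our main result, Theorem~\ref{th:main}, says that \emph{a solution satisfying} (H3) \emph{is invariant under every isometry of $\Ome$}. We assume no sign or monotonicity for $f$, no bound on the Morse index and no convexity of the level sets.

We then treat three classes of solutions. In smooth convex domains, we solve the inheritance problem for all stable solutions when $f(0)\ge0$ (Theorem~\ref{th:stable}). If the boundary has positive curvature and $f>0$, we solve it for all solutions, stable or not, on the global branch of $\Delta u+\lambda f(u)=0$ (Theorem~\ref{th:branch}). Hypothesis (H3) is not assumed in these two results. Finally, we solve it for steady Euler flows with one stagnation point (Theorem~\ref{th:euler}). We do not decide whether (H3) holds for every solution in a convex domain, so solutions with several critical points, if there are any, are not covered.

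The proof compares $u$ with its rotated copy. We take as coordinates the direction of $\nabla u$ and the function $P=\frac12|\nabla u|^2+F(u)$, where $F'=f$. The new unknown is the position of the one-dimensional solution tangent to $u$. It solves an obstacle problem whose obstacle is the support function of $\Ome$, and Wirtinger's inequality gives a uniqueness theorem for that problem.

Several ingredients are classical. For the function $P$, see \cite{Sp}. The equation for the angle of the gradient is used by Farina \cite{Fa} and by Hamel and Nadirashvili \cite{HN1}. In fluid terms, our coordinates are the pressure and the flow angle. Comparison with tangent one-dimensional solutions appears in Chen and Huang \cite{CH}. The use of Wirtinger's inequality on support functions goes back to Hurwitz.

Section~\ref{sec:prel} introduces the hodograph map. In Section~\ref{sec:obs} we prove that it is injective and derive the obstacle problem. Section~\ref{sec:sym} contains the symmetry theorem, and Section~\ref{sec:app} the three applications.

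\section{Preliminaries about the hodograph map}\label{sec:prel}

In this section $u$ is any solution of \eqref{eq:main}.

\subsection{Notation}

Let $J$ be the rotation by $\pi/2$. For $\theta\in\s^1=\R/2\pi\mathbb Z$, we write $e=e(\theta)=(\cos\theta,\sin\theta)$ and $e'=Je$. The support function of $\Ome$ is $h_\Ome(\theta)=\max_{\overline\Ome}x\cdot e(\theta)$. We set
\[
F(t)=\int_0^tf,\qquad M=\max u,\qquad q=|\nabla u|,\qquad P=\tfrac12q^2+F(u).
\]
Where $q>0$, we define the angle $\theta(x)$ by $\nabla u=-q\,e(\theta)$. The \textbf{hodograph map} is $\Phi=(\theta,P)$. Its target is $\s^1\times\R$, with coordinates $(\theta,E)$.

The gradient vanishes at the corners. At a boundary point where $q>0$, the vector $e$ is the outer normal $\nu$, and $e'$ is the positive unit tangent.

\subsection{Local behaviour}

We will use the following theorem of Hartman and Wintner \cite{HW}. Let $w\not\equiv0$ be a $C^1$ weak solution of $\Delta w+b\cdot\nabla w+cw=0$ in a plane domain, with locally bounded coefficients, and let $w(0)=0$. Then there is a non zero homogeneous harmonic polynomial $p$, of degree $k\ge1$, such that
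\begin{equation}\label{eq:HW}
w=p+o(|x|^k),\qquad \nabla w=\nabla p+o(|x|^{k-1}).
\end{equation}

Where $q>0$, the symmetry of $D^2u$ gives $\partial_{e'}q=q\,\partial_e\theta$, and the equation gives $\partial_eq+q\,\partial_{e'}\theta=f(u)$. Hence $\partial_{e'}P=q^2\partial_e\theta$ and $\partial_eP=-q^2\partial_{e'}\theta$, that is,
\begin{equation}\label{eq:CR}
\nabla P=q^2J\nabla\theta.
\end{equation}
In particular the Jacobian of $\Phi$ is $q^2|\nabla\theta|^2$, and in the weak sense
\begin{equation}\label{eq:div}
\operatorname{div}(q^2\nabla\theta)=0,\qquad \operatorname{div}(q^{-2}\nabla P)=0.
\end{equation}

\begin{lemma}\label{lem:open}
The map $\Phi$ is open on $\Ome\cap\{q>0\}$. At each point of this set it has a positive local degree, which is at least $2$ if $\nabla\theta=0$ there.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is constant on a component $D$ of $\Ome\cap\{q>0\}$. Then so is $P$. Along a line in the direction $e'$ through a point of $D$, both $u$ and $q$ remain equal to positive constants as long as the line is in $D$. So the line never leaves $D$, which is absurd.

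Thus \eqref{eq:HW} applies to $\theta-\theta(x_0)$ at any $x_0\in D$. By \eqref{eq:CR},
\[
\Phi-\Phi(x_0)=\big(p,\,q(x_0)^2p^*\big)+o(|x-x_0|^k),
\]
where $p^*$ is the harmonic conjugate of $p$. The local degree is therefore $k$, and the lemma follows.
\end{proof}

\subsection{One-dimensional solutions}

Whenever $F<E$ on $[0,t]$, we define
\[
A(t,E)=\int_0^t\sqrt{2(E-F(s))}\,ds,\qquad
S(t,E)=\int_0^t\frac{ds}{\sqrt{2(E-F(s))}}.
\]
Then $A_E=S$. Moreover,
\begin{equation}\label{eq:mono}
A\text{ is strictly increasing in }t,\qquad S_E\text{ is strictly decreasing in }t.
\end{equation}
The number $S(t,E)$ is the distance over which a solution of $\varphi''+f(\varphi)=0$ with energy $E$ descends from $t$ to $0$.

\section{The obstacle problem}\label{sec:obs}

In this section $u$ satisfies (H3). Its critical point $c$ is its maximum point. We set
\[
X=\Ome\setminus\{c\},\qquad E_*=P(c)=F(M),\qquad \boC=\s^1\times(0,E_*).
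\]
A component of $\{u=t\}$, $0<t<M$, is a regular Jordan curve. It encloses a critical point, hence it encloses $c$. So $\theta$ has degree one on small circles around $c$.

We will apply Stokes' formula to forms $g_1\,dg_2$ with $g_1,g_2$ of class $C^1$. This is justified by approximation.

\subsection{Injectivity of the hodograph map}

For all but countably many $\theta$, there is a unique $x_\theta\in\partial\Ome$ with $x_\theta\cdot e(\theta)=h_\Ome(\theta)$, and then $h_\Ome'(\theta)=x_\theta\cdot e'(\theta)$. We put $p(\theta)=P(x_\theta)\geq0$.

\begin{lemma}\label{lem:inj}
We have $P>0$ in $\Ome$ and $P<E_*$ in $\overline\Ome\setminus\{c\}$. The map $\Phi$ is a $C^1$ diffeomorphism from $X$ onto an open set $G\subset\boC$. Up to a null set, $\boC\setminus G=\{0<E<p(\theta)\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}, $P$ has no local extremum in $X$. At a boundary point where $q>0$, \eqref{eq:CR} gives $\partial_\nu P=-\kappa q^2\le0$, where $\kappa$ is the curvature of $\partial\Ome$. By \eqref{eq:div} and Hopf's lemma, $P$ does not attain its maximum at such a point. So the maximum is attained only where $q=0$, and there $P\in\{0,E_*\}$. Also $P\ge0$ on $\partial\Ome$. If $E_*$ were $0$, then $P$ would vanish identically. Hence $E_*\ne0$.

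Let $\chi$ be smooth with compact support in $\s^1\times(\R\setminus\{0,E_*\})$, and let $Z(\theta,E)=\int_0^E\chi(\theta,E')\,dE'$. The form $Z(\theta,P)\,d\theta$ vanishes near the boundary points where $q=0$, and it equals $Z(\theta,E_*)\,d\theta$ near $c$. Let $N(\theta,E)$ be the number of preimages of $(\theta,E)$ in $X$. The normal angle is monotone along $\partial\Ome$, so Stokes' formula and the area formula give
\begin{equation}\label{eq:count}
\iint\chi N\,d\theta\,dE+\int_{\s^1}Z(\theta,p(\theta))\,d\theta=\int_{\s^1}Z(\theta,E_*)\,d\theta.
\end{equation}

If $E_*<0$, then $p=0$. For a non zero $\chi\ge0$ supported in $\{E_*<E<0\}$, the right-hand side of \eqref{eq:count} would be negative and the left-hand side non negative. So $E_*>0$, and the bounds on $P$ follow.

Now \eqref{eq:count} says that $N=1-\mathbf 1_{\{E<p(\theta)\}}$ almost everywhere in $\boC$. An open map with $N\le1$ almost everywhere is injective. Its local degree is then one, so $\nabla\theta\neq0$ by Lemma~\ref{lem:open}.
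\end{proof}

\subsection{The new unknown}

Let $x(\theta,E)$ be the inverse of $\Phi$. We define $t=u(x(\theta,E))$ on $G$ and $t=0$ on $\boC\setminus G$.

Suppose that points of $G$ converge to $(\theta,E)\in\boC\setminus G$. Any cluster point $y$ of their preimages lies on $\partial\Ome$ and satisfies
\begin{equation}\label{eq:cluster}
P(y)=E>0,\qquad \nu(y)=e(\theta),\qquad y\cdot e(\theta)=h_\Ome(\theta).
\end{equation}
Hence $t$ is continuous on $\boC$. Moreover $G$ contains the connected set $\{\max_{\partial\Ome}P<E<E_*\}$, since it meets this set in a non empty open and closed subset. Together with the bounds on $P$, this gives, uniformly in $\theta$,
\begin{equation}\label{eq:ends}
t(\theta,E)\to0\ \text{ as }E\to0,\qquad t(\theta,E)\to M\ \text{ as }E\to E_*.
\end{equation}

Let $(\theta,E_0)\in G$ and $0<s\le t(\theta,E_0)$. By continuity and \eqref{eq:ends}, there is $E\le E_0$ with $t(\theta,E)=s$. Since $q>0$ at $x(\theta,E)$, we get $F(s)<E\le E_0$. Thus $F<E_0$ on $[0,t(\theta,E_0)]$, and we may define on $\boC$
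\[
\sigma=A(t,E),\qquad
H=\begin{cases}
x\cdot e+S(t,E)&\text{on }G,\\
h_\Ome(\theta)&\text{on }\boC\setminus G.
\end{cases}
\]
On $G$, the one-dimensional solution tangent to $u$ at $x(\theta,E)$ vanishes along the line $\{y\cdot e=H\}$.

\begin{lemma}\label{lem:H}
The function $H$ is locally Lipschitz on $\boC$, and $H\le h_\Ome$. Both $|H|$ and $|H_\theta|$ are at most $\max_{\overline\Ome}|x|$. Moreover,
\begin{equation}\label{eq:dH}
H_\theta=x\cdot e'\ \text{ on }G,\qquad H_E=S_E(t,E)\ \text{ a.e. on }\boC.
\end{equation}
\end{lemma}

\begin{proof}
On $X$ we have $e\cdot dx=-du/q$ and $S_t(u,P)=1/q$. Therefore
\[
d\big(x\cdot e+S(u,P)\big)=x\cdot e'\,d\theta+S_E(u,P)\,dP,
\]
which is \eqref{eq:dH} on $G$.

For $\delta>0$, the function $P-\max_{[0,u]}F$ is continuous and positive on the compact set $\{\delta\le P\le E_*-\delta\}\subset\overline\Ome$. So $\nabla H$ is bounded on $G\cap\{\delta\le E\le E_*-\delta\}$. By \eqref{eq:cluster}, $h_\Ome-H$ is continuous on $\boC$, and it vanishes outside $G$. Hence it is locally Lipschitz, with zero gradient almost everywhere outside $G$. This completes \eqref{eq:dH} and bounds $H_\theta$.

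Let $(\theta,E_0)\in G$ and $0<s<t(\theta,E_0)$. Let $E_1$ be the largest $E<E_0$ with $t(\theta,E)=s$. Then $t(\theta,\cdot)\ge s$ on $[E_1,E_0]$. By \eqref{eq:mono},
\[
H(\theta,E_0)\le H(\theta,E_1)+\int_{E_1}^{E_0}S_E(s,E)\,dE
=x(\theta,E_1)\cdot e+S(s,E_0).
\]
Letting $s\to0$ gives $H\le h_\Ome$. The lower bound for $H$ follows from $S\ge0$.
\end{proof}

\subsection{The equation}

Let $d\ell$ be arc length. We define a finite non negative measure $\mu$ on $\boC$ by
\[
\int\zeta\,d\mu=\int_{\partial\Ome}\int_0^{P(y)}\zeta(\theta(y),E)\,dE\,d\ell(y).
\]
The next lemma says that $H_{\theta\theta}+H-\sigma_E=\mu$, and that $\mu$ is carried by the set where $H$ touches the obstacle $h_\Ome$.

\begin{lemma}\label{lem:eq}
For every Lipschitz function $\zeta$ with compact support in $\boC$,
\begin{equation}\label{eq:weak}
\iint_\boC\big(H\zeta-H_\theta\zeta_\theta+\sigma\zeta_E\big)\,d\theta\,dE=\int\zeta\,d\mu.
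\end{equation}
Moreover $\mu(G)=0$.
\end{lemma}

\begin{proof}
By mollification we may take $\zeta$ smooth. We identify functions on $G$ with functions on $X$. Let $m=x\cdot e'$ and $\omega=m\,dP+\sigma\,d\theta$. We have
\[
dm=e'\cdot dx-(x\cdot e)\,d\theta,\qquad d\sigma=-q^2\,e\cdot dx+S\,dP.
\]
By \eqref{eq:CR}, $(e'\cdot dx)\wedge dP=q^2(e\cdot dx)\wedge d\theta$. Hence $d\omega=-H\,d\theta\wedge dP$. The form $\zeta\omega$ vanishes near the points of $\overline\Ome$ where $q=0$, and $\sigma=0$ on $\partial\Ome$. So Stokes' formula gives
\begin{equation}\label{eq:inG}
\iint_G\big(H\zeta-H_\theta\zeta_\theta+\sigma\zeta_E\big)\,d\theta\,dE=-\int_{\partial\Ome}\zeta m\,dP.
\end{equation}

Let $Z(\theta,E)=\int_0^E\zeta(\theta,E')\,dE'$. Along $\partial\Ome$,
\[
d(Zm)=\zeta m\,dP+Z\,d\ell-\big(Z\,x\cdot e-Z_\theta m\big)\,d\theta.
\]
Integrating this identity, we see that the right-hand side of \eqref{eq:inG} equals
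\[
\int\zeta\,d\mu-\int_{\s^1}\int_0^{p(\theta)}\big(h_\Ome\zeta-h_\Ome'\zeta_\theta\big)\,dE\,d\theta.
\]
By Lemma~\ref{lem:inj}, the last integral is the contribution of $\boC\setminus G$ to the left-hand side of \eqref{eq:weak}. This proves \eqref{eq:weak}.

If $\zeta$ is supported in $G$, the right-hand side of \eqref{eq:inG} is zero, so $\int\zeta\,d\mu=0$. Thus $\mu(G)=0$.
\end{proof}

\section{Inheritance of symmetries}\label{sec:sym}

\subsection{A uniqueness principle}

We first show that a solution is determined by its maximum and by the angular mean of $H$.

\begin{theorem}\label{th:unique}
Let $u_1,u_2$ solve \eqref{eq:main} with the same $\Ome$ and $f$, and satisfy {\rm(H3)}. Assume that $\max u_1=\max u_2$ and that
\[
\int_{\s^1}H_1(\theta,E)\,d\theta=\int_{\s^1}H_2(\theta,E)\,d\theta\qquad\text{for all }E\in(0,E_*).
\]
Then $u_1=u_2$.
\end{theorem}

\begin{proof}
Set $\eta=H_1-H_2$ and $\rho=\sigma_1-\sigma_2$, and define
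\[
I(E)=\int_{\s^1}\eta\rho\,d\theta,\qquad
D(E)=\int_{\s^1}(\eta_\theta^2-\eta^2)\,d\theta+\int_{\s^1}(-\eta_E\,\rho)\,d\theta.
\]
Since $\eta(\cdot,E)$ has mean zero, the first term of $D$ is non negative by Wirtinger's inequality. It vanishes only if $\eta(\cdot,E)$ is a combination of $\cos\theta$ and $\sin\theta$. By \eqref{eq:dH} and \eqref{eq:mono}, almost everywhere,
\[
-\eta_E\,\rho=-\big(S_E(t_1,E)-S_E(t_2,E)\big)\big(A(t_1,E)-A(t_2,E)\big)\ge0,
\]
with equality only where $t_1=t_2$.

\begin{fact}
$D(E)=0$ for almost every $E$.
\end{fact}

The measure $\mu_1$ is carried by $\boC\setminus G_1$, where $H_1=h_\Ome\ge H_2$. So $\eta\ge0$ almost everywhere for $\mu_1$. Likewise $\eta\le0$ almost everywhere for $\mu_2$. Let $\chi\ge0$ be Lipschitz with compact support in $(0,E_*)$. We subtract the two equations \eqref{eq:weak} with $\zeta=\chi(E)\eta$, and obtain
\[
\int_0^{E_*}\big(\chi'I-\chi D\big)\,dE=\int\chi\eta\,d\mu_1-\int\chi\eta\,d\mu_2\ge0.
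\]
The function $\eta$ is bounded, and $|\rho|\le C|t_1-t_2|$. By \eqref{eq:ends}, $I$ tends to $0$ at both ends of $(0,E_*)$. Take $\chi$ equal to $1$ on $[2\delta,E_*-2\delta]$, equal to $0$ outside $[\delta,E_*-\delta]$, and affine on the two remaining intervals. Then $\int\chi'I\to0$ as $\delta\to0$. Since $D\geq0$, the fact follows.

\medskip

By continuity, $t_1=t_2$ on $\boC$. So $G_1=G_2$ and $\eta_E=0$. Therefore $\eta=b\cdot e(\theta)$ for a fixed $b\in\R^2$. By \eqref{eq:dH}, the inverse hodograph maps are
\[
x_i=\big(H_i-S(t_i,E)\big)e+(H_i)_\theta\,e',
\]
so $x_1=x_2+b$. Taking the closures of their images gives $\overline\Ome=\overline\Ome+b$, hence $b=0$. Thus $x_1=x_2$ and $t_1=t_2$, which means that $u_1=u_2$.
\end{proof}

\subsection{The symmetry theorem}

\begin{theorem}\label{th:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $u$ be a solution of \eqref{eq:main} with exactly one critical point in $\Ome$. Then $u\circ R=u$ for every isometry $R$ of the plane such that $R(\Ome)=\Ome$.
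\end{theorem}

\begin{proof}
Put the origin at the centroid of $\Ome$, so that $R$ is linear. Let $u_1=u$ and $u_2=u\circ R$. These solutions satisfy (H3) and have the same maximum. Define an isometry $\bar R$ of $\s^1$ by $e(\bar R\theta)=Re(\theta)$. The definitions give $H_2(\theta,E)=H_1(\bar R\theta,E)$. So $H_1$ and $H_2$ have the same angular means, and Theorem~\ref{th:unique} applies.
\end{proof}

\begin{remark}
For reflections and Lipschitz $f$, the conclusion is contained in \cite{GNN,BN}, where {\rm(H3)} is not needed. The proof above uses only that $R$ preserves $\Ome$ and the length measure on the circle of directions.
\end{remark}

\section{Applications}\label{sec:app}

In this section $\Ome$ is a bounded convex domain with $C^{2,\alpha}$ boundary.

\subsection{Stable solutions}

For $f\in C^1$, a solution is \emph{stable} if
\[
Q(\phi)=\int_\Ome|\nabla\phi|^2-f'(u)\phi^2\ge0\qquad\text{for all }\phi\in H_0^1(\Ome).
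\]

\begin{theorem}\label{th:stable}
Let $f\in C^1([0,\infty))$ with $f(0)\ge0$. Every stable solution of \eqref{eq:main} is invariant under all the isometries of $\Ome$.
\end{theorem}

We only have to check (H3). For smooth $f\ge0$ and positive boundary curvature, this is the theorem of Cabr\'e and Chanillo \cite{CC}. Vanishing curvature was treated by De Regibus, Grossi and Mukherjee \cite{DGM}. We include a version of the argument of \cite{CC} that fits our assumptions.

\begin{proof}
For a unit vector $a$, the function $v=a\cdot\nabla u$ solves $\Delta v+f'(u)v=0$. By Hopf's lemma $q>0$ on $\partial\Ome$, where $v=-q\,a\cdot\nu$. So each of the sets $\{v>0\}$ and $\{v<0\}$ meets $\partial\Ome$ in one arc.

Suppose that $v$ vanishes on the boundary of a component $U$ of $\{v\neq0\}$. Then $\phi=|v|\mathbf 1_U$ belongs to $H_0^1(\Ome)$ and $Q(\phi)=0$. By stability, $\phi$ solves the linearized equation, so it is positive in $\Ome$. This contradicts $\int_\Ome v=0$. Hence $\{v>0\}$ and $\{v<0\}$ are both connected.

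By \eqref{eq:HW} and the Jordan curve theorem, $\nabla v\ne0$ on $Z_a=\Ome\cap\{v=0\}$. Each component of $Z_a$ separates $\Ome$, and none is a closed curve. So $Z_a$ is a single open arc, which we orient by $J\nabla v$.

Suppose that $u$ has two critical points $z_1,z_2$. Both lie on every $Z_a$. By the implicit function theorem, the set of $a$ for which $z_1$ precedes $z_2$ is open, and so is its complement. The map $a\mapsto-a$ exchanges these two sets, which contradicts the connectedness of the circle. So (H3) holds and Theorem~\ref{th:main} applies.
\end{proof}

\subsection{Absence of symmetry breaking bifurcation}

Let $f\in C^1([0,\infty))$ be positive. Let $\mathcal S\subset(0,\infty)\times C^2(\overline\Ome)$ be the set of pairs $(\lambda,u)$ such that $u$ solves \eqref{eq:main} with nonlinearity $\lambda f$. For small $\lambda$, the implicit function theorem gives a curve of small stable solutions. The \emph{global branch} is the connected component of $\mathcal S$ that contains this curve.

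\begin{theorem}\label{th:branch}
Assume that $\partial\Ome$ has positive curvature. Then every solution on the global branch is invariant under all the isometries of $\Ome$. The same holds on any component of $\mathcal S$ that contains a stable solution.
\end{theorem}

\begin{proof}
The proof rests on the following fact.

\begin{fact}
Let $(\lambda_n,u_n)\to(\lambda,u)$ in $\mathcal S$, where each $u_n$ satisfies {\rm(H3)}. Then all the critical points of $u$ are non degenerate.
\end{fact}

Non degenerate critical points persist under $C^2$ perturbations, and $q>0$ on $\partial\Ome$. So the fact shows that (H3) defines a closed subset of $\mathcal S$. Applied to a constant sequence, it also shows that this subset is open. Stable solutions belong to it by the previous proof, and Theorem~\ref{th:main} concludes.

To prove the fact, we absorb $\lambda$ in $f$. Suppose that the origin is a degenerate critical point of $u$. Choose coordinates $(x^1,x^2)$ with $D^2u(0)=\operatorname{diag}(0,-f(s))$, where $s=u(0)$. Let $E_0=F(s)>0$.

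\medskip

\emph{Step 1: $P-E_0$ takes both signs.} Let $\varphi$ solve $\varphi''+f(\varphi)=0$ with $\varphi(0)=s$ and $\varphi'(0)=0$. Near the origin, $w=u-\varphi(x^2)$ solves a linear equation with bounded coefficients, and $w=o(|x|^2)$. It does not vanish identically there, since otherwise $\partial_1u\equiv0$ in $\Ome$ by unique continuation. So \eqref{eq:HW} holds with a harmonic polynomial $p_k$ of degree $k\ge3$. Then
\begin{align*}
P-E_0&=\varphi'\partial_2w+\tfrac12|\nabla w|^2+F(\varphi+w)-F(\varphi)\\
&=f(s)\,(p_k-x^2\partial_2p_k)+o(|x|^k).
\end{align*}
The polynomial in brackets is not zero, because $x^2(x^1)^{k-1}$ is not harmonic. It has mean zero on circles, because $\partial_2p_k$ is harmonic of degree $k-1\ge2$. So it changes sign.

\medskip

\emph{Step 2: an identity for $u_n$.} In this step we omit the index $n$. Since the curvature is positive, $p(\theta)$ is continuous. Lemma~\ref{lem:inj} and \eqref{eq:cluster} then give $G=\{p(\theta)<E<E_*\}$. Put
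\[
B(E)=\int_0^{F^{-1}(E)}\sqrt{2(E-F(s'))}\,ds',\qquad r=B(E)-\sigma\ge0.
\]
We have $0\le B'(E)\le\sqrt{2E}/\min_{[0,M]}f$.

By the equation, the $\R^2$-valued form $P\,dx-\nabla u\,du$ is closed. Let $V$ be its primitive with $V(0)=0$, and define on $\boC$
\[
K(\theta,E)=\big(E_*c-V(c)\big)\cdot e(\theta)-\int_E^{E_*}\big(H(\theta,E')-B'(E')\big)\,dE'.
\]
By Lemma~\ref{lem:H}, $K$ is Lipschitz with a constant independent of $n$. On $G$ we have
\begin{equation}\label{eq:K}
K=\big(Ex-V(x)\big)\cdot e-r.
\end{equation}
Indeed, both sides have $E$-derivative $H-B'$ and the same limit as $E\to E_*$.

Now let
\[
W(E)=\int_{\s^1}r\,|\cos\theta|\,d\theta+\int_{\partial\Ome}(P-E)^+|\cos\theta|\,d\ell.
\]
We use \eqref{eq:weak} with $\zeta=\chi(E)|\cos\theta|$. Since $|\cos|''+|\cos|=2\delta_{\pi/2}+2\delta_{-\pi/2}$, we get
\[
W'=4B'-2H(\tfrac\pi2,\cdot)-2H(-\tfrac\pi2,\cdot).
\]
Also $W\to0$ as $E\to E_*$. Therefore
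\begin{equation}\label{eq:W}
W(E)=-2K(\tfrac\pi2,E)-2K(-\tfrac\pi2,E).
\end{equation}

\medskip

\emph{Step 3: every point of $\Ome\cap\{P=E_0\}$ is critical for $u$.} Suppose that $P(y)=E_0$ and $q(y)>0$ at some $y\in\Ome$. By Lemma~\ref{lem:open} and the stability of the degree, for large $n$ the image under $\Phi_n$ of a small disc around $y$ contains a fixed neighbourhood of $\Phi(y)$. On that disc $q_n$ is bounded below, hence so is $r_n$ on that neighbourhood. So $\liminf W_n(E_0)>0$.

On the other hand, let $y_\pm=(0,\pm\delta)$ with $\delta>0$ small. These points are regular for $u$, and
\[
\Phi(y_\pm)=(\pm\tfrac\pi2,E_0)+o(1),\qquad q(y_\pm)=o(1)\qquad\text{as }\delta\to0.
\]
By \eqref{eq:K}, $\lim_nK_n(\Phi_n(y_\pm))=o(1)$ as $\delta\to0$. The uniform Lipschitz bound gives $K_n(\pm\frac\pi2,E_0)\to0$. By \eqref{eq:W}, $W_n(E_0)\to0$, a contradiction.

\medskip

\emph{Step 4: conclusion.} A thin collar of $\partial\Ome$ in $\Ome$ is connected and contains no critical point. By Step~3, $P-E_0$ has a strict sign on it. Let $U$ be the subset of $\Ome$ where $P-E_0$ has the opposite sign. It is open, relatively compact in $\Ome$, and non empty by Step~1. On $\partial U$ we have $\nabla u=0$ and $F(u)=E_0$, so $u=s$. Since $\Delta u<0$, we have $u>s$ in $U$. Hopf's lemma, in a disc contained in $U$ and touching $\partial U$, gives a contradiction. This proves the fact and the theorem.
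\end{proof}

\subsection{Steady Euler flows}

Theorem~\ref{th:main} needs only continuity of $f$, so it applies to ideal fluids. In that setting (H3) says that the flow consists of one eddy.

\begin{theorem}\label{th:euler}
Let $v\in C^1(\overline\Ome;\R^2)$ be tangent to $\partial\Ome$ and satisfy
\[
v\cdot\nabla v+\nabla\Pi=0,\qquad\operatorname{div}v=0.
\]
If $v$ vanishes at exactly one point of $\Ome$, then its stream function is invariant under all the isometries of $\Ome$.
\end{theorem}

For a disc, the conclusion is that the flow is circular. That case was studied by Hamel and Nadirashvili \cite{HN2} and by Wang and Zhan \cite{WZ}.

\begin{proof}
Write $v=J\nabla u$, with $u\in C^2(\overline\Ome)$ and $u=0$ on $\partial\Ome$. Since $u$ has only one critical point $c$ in $\Ome$, it has a strict sign there. We may assume that $u>0$.

For $0<t<M$, each component of $\{u=t\}$ is a Jordan curve around $c$. Two such components would bound an annulus containing another critical point, so $\{u=t\}$ is connected. The Euler equation reads
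\[
\nabla\big(\Pi+\tfrac12|v|^2\big)=(\Delta u)\nabla u.
\]
Hence $\Pi+\frac12|v|^2$ is constant on level curves, and it is a $C^1$ function of $u$ on $\Ome\setminus\{c\}$. It follows that $\Delta u=-f(u)$ with $f$ continuous on $(0,M)$. Following a segment from $c$ to $\partial\Ome$, and using the continuity of $\Delta u$ on $\overline\Ome$, we see that $f$ extends continuously to $[0,M]$. Theorem~\ref{th:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).

\bibitem{CC} X. Cabr\'e, S. Chanillo, Stable solutions of semilinear elliptic problems in convex domains, \emph{Selecta Math.} 4 (1998).

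\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

\bibitem{CH} J.-T. Chen, W.-H. Huang, Convexity of capillary surfaces in the outer space, \emph{Invent. Math.} 67 (1982).

\bibitem{Co} C. V. Coffman, A nonlinear boundary value problem with many positive solutions, \emph{J. Differential Equations} 54 (1984).

\bibitem{Da} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, \emph{J. Differential Equations} 74 (1988).

\bibitem{DGM} F. De Regibus, M. Grossi, D. Mukherjee, Uniqueness of the critical point for semi-stable solutions in $\R^2$, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{Fa} A. Farina, One-dimensional symmetry for solutions of quasilinear equations in $\R^2$, \emph{Boll. Unione Mat. Ital. B} 6 (2003).

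\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979).

\bibitem{HN1} F. Hamel, N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, \emph{Arch. Ration. Mech. Anal.} 233 (2019).

\bibitem{HN2} F. Hamel, N. Nadirashvili, Circular flows for the Euler equations in two-dimensional annular domains, and related free boundary problems, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953).

\bibitem{KS} B. Kawohl, G. Sweers, Inheritance of symmetry for positive solutions of semilinear elliptic boundary value problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002).

\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

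\bibitem{WZ} Y. Wang, W. Zhan, On the rigidity of the 2D incompressible Euler equations, preprint, 2023.

\end{thebibliography}

\end{document}
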